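\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\newcommand{\polylog}{\operatorname{polylog}}

\begin{document}

\title{A Simple Proof that Submatrix Maximum Queries in Monge Matrices are Equivalent to Predecessor Search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Gawrychowski, Mozes and Weimann showed that an $n\times n$ Monge matrix can be preprocessed in $O(n\log n)$ time into $O(n)$ words, so that the maximum of any submatrix is found in $O(\log\log n)$ time. They also proved that this query time is optimal, and extended the result to partial Monge matrices.

We give short proofs of all three statements. The data structure is one elementary gadget, nested three deep. It needs only predecessor search and the textbook structure for one-dimensional range maxima and lowest common ancestors. Partial matrices require three more stored entries per gadget, and the matrix for the lower bound is given by a single formula.
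\end{abstract}

\section{Introduction}
A \emph{submatrix maximum} query specifies an interval $R$ of rows and an interval $C$ of columns of a matrix, and asks for the position of the largest entry in $R\times C$. A \emph{predecessor} query specifies an integer $x$, and asks for the largest element not exceeding $x$ in a stored set of integers. For Monge matrices and universes of polynomial size, Gawrychowski, Mozes and Weimann~\cite{GMW} reduced each of these problems to the other. In this paper we show that both reductions can be made much simpler.

\paragraph{\bf Range maximum queries in Monge matrices.}
We call $M$ \emph{Monge} if
\[
M[i,j]+M[i',j']\ \ge\ M[i,j']+M[i',j]\qquad\text{whenever } i<i' \text{ and } j<j'.
\]
Such matrices are usually given implicitly, so one looks for a data structure much smaller than the matrix. Kaplan, Mozes, Nussbaum and Sharir~\cite{KMNS}, motivated by problems on planar graphs and empty rectangles, obtained $O(n\log n)$ space and $O(\log^2 n)$ query time. Gawrychowski, Mozes and Weimann achieved linear space, first with $O(\log n)$ query time~\cite{GMW14} and then with the optimal $O(\log\log n)$~\cite{GMW}. All three papers also treat \emph{partial} Monge matrices, in which only an interval of each row and of each column is defined.

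We know of no proof of the optimal bound other than that of~\cite{GMW}. It records in a tree how the column maxima change as rows are inserted, and searches this tree with weighted ancestor and path maximum structures. The space is then made linear by two levels of slicing, with the help of atomic heaps and of the SMAWK algorithm~\cite{SMAWK}. For partial matrices it further uses a completion of the blank entries, decompositions into staircases and rectangles, persistent predecessor search, and the algorithm of Klawe and Kleitman~\cite{KK}.

\paragraph{\bf Our results.}
We reprove the main theorem of~\cite{GMW} in the same model and with the same bounds: $O(n)$ space, $O(n\log n)$ construction time and $O(\log\log n)$ query time, all deterministic and worst-case (Theorem~\ref{thm:main}). We also reprove the converse reduction with its lower bound (Theorem~\ref{thm:lower}), and the extension to partial matrices (Theorem~\ref{thm:partial}). Of the tools just listed, we keep only the slicing of rows into blocks.

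\paragraph{\bf Techniques.}
Suppose that an interval of rows is cut into $k$ pieces. The piece containing the maximum of a column can only move down as the column moves right. Hence $O(k)$ words suffice to reduce a query on the whole interval to queries on just \emph{two} pieces, however large $k$ is. Our main observation is that nothing more is needed. It is enough to build row intervals from one another in constant depth, with arbitrary fan-in and linear total size, so that any interval is nearly covered by a few of them. This task does not involve the matrix.

The individual ingredients are known. The gadget whose pieces are single rows is due to Kaplan et al.~\cite{KMNS}. Using slices as pieces, and finding the row and the column of the answer separately, are ideas of~\cite{GMW14,GMW}. Splitting a query into a suffix and a prefix is used in~\cite{GMW}. Our family of intervals is an easy case of the classical constructions for range products~\cite{AS,CFL,Yao}, and we build it from scratch.

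\paragraph{\bf Computational model.}
As in~\cite{GMW}, we work on a word RAM with $\Omega(\log n)$-bit words, and the only access to $M$ is a constant-time comparison of two entries. Entries are stored and reported by position. Of two equal entries, the one with the lexicographically larger position counts as larger, so all maxima are unique. We write $\log x$ for $\max\{1,\log_2 x\}$. The upper bounds use two standard facts.
\begin{enumerate}
\item A set of $N$ integers from a universe of size $n^{O(1)}$ can be stored in $O(N)$ words, in $O(N\log N)$ time, so that a predecessor query takes $O(\log\log n)$ time. (Use a $y$-fast trie~\cite{Willard} with deterministic dictionaries~\cite{HMP}.)
\item After linear-time preprocessing, the maximum in an interval of an array and the lowest common ancestor of two vertices of a tree can be found in $O(1)$ time~\cite{BF}. Array elements are only compared.
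\end{enumerate}

\paragraph{\bf Roadmap.}
Section~\ref{sec:structure} turns any suitable hierarchy of intervals into a data structure, and Section~\ref{sec:linear} supplies a hierarchy of linear size. Together they prove the main theorem. Section~\ref{sec:lower} contains the lower bound, and Section~\ref{sec:partial} treats partial matrices.

\section{Data structure for Monge matrices}
\label{sec:structure}
A \emph{hierarchy} is a directed acyclic graph in which every path has at most three edges and every node is labelled with a subinterval of $[1,n]$. Its leaves are the $n$ singletons, and every inner node is the disjoint union of its children, which are listed in increasing order. A node may have many parents. We identify a node with its label, although labels may repeat. The \emph{weight} of the hierarchy is
\[
W=\sum_{G}\ \sum_{H\text{ child of }G}\log |H| .
\]
In particular, there are at most $W$ edges. We assume $n\le W\le n^{O(1)}$. The hierarchy has \emph{slack} $\ell\ge1$ if any subinterval of $[1,n]$ can be partitioned, in $O(\ell)$ time, into $O(1)$ nodes and $O(\ell)$ further elements, which we call \emph{loose}.

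Fix a hierarchy on the rows of an $n\times n$ Monge matrix $M$. The Monge property enters only through the following well-known fact.

\begin{proposition}
\label{prop:monotone}
For any interval $G$ of rows, the row containing the maximum of $G\times\{j\}$ is non-decreasing in $j$. The same holds with rows and columns exchanged.
\end{proposition}
\begin{proof}
Otherwise there are $i<i'$ and $j<j'$ with $M[i',j]\ge M[i,j]$ and $M[i,j']>M[i',j']$, the latter being strict by the tie-breaking rule. The sum of these inequalities contradicts the Monge property. The second claim is symmetric, since within a row ties also go to the larger index.
\qed\end{proof}

Let $G$ be an inner node. We say that a child of $G$ \emph{owns} column $j$ if it contains the maximum of $G\times\{j\}$. Let $H_1,\ldots,H_k$ be, in order, the children that own some column. By Proposition~\ref{prop:monotone}, the sets of columns they own are consecutive intervals $J_1,\ldots,J_k$. For every $h$, the node $G$ stores
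\begin{itemize}
\item the \emph{breakpoint} $\min J_h$, with a pointer to $H_h$, and
\item the \emph{peak} $P_h$, which is the maximum of $H_h\times J_h$.
\end{itemize}
It also stores a range maximum structure on $P_1,\ldots,P_k$. Finally, we number the nodes and put all breakpoints in one predecessor structure, where breakpoint $j$ of node number $g$ has the key $gn+j$. Given a node and a column, one predecessor search then finds the interval $J_h$ containing that column. The total space is $O(W)$.

\begin{lemma}
\label{lem:node}
Given a node $G$ and an interval $C=[c,d]$ of columns, we can list $O(1)$ rows of $G$, one of which contains the maximum of $G\times C$, using $O(1)$ predecessor searches and $O(1)$ additional time. If $c=d$, no peaks are needed.
\end{lemma}
\begin{proof}
If $G$ is a leaf, list its row. Otherwise find $p\le q$ with $c\in J_p$ and $d\in J_q$. Recurse on $(H_p,C)$ and $(H_q,C)$, and if $q>p+1$, also list the row of the largest of $P_{p+1},\ldots,P_{q-1}$. The depth is at most three, so there are $O(1)$ calls. If $c=d$, then $p=q$ in every call.

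Let $x$ be the maximum of $G\times C$, and let its column lie in $J_h$, so that $p\le h\le q$. As $x$ is the largest entry of its column within $G$, it lies in $H_h$. If $h\in\{p,q\}$, then $x$ is the maximum of $H_h\times C$, and its row is listed by induction. Otherwise $x$ lies in one of the rectangles $H_t\times J_t$ with $p<t<q$. These are all contained in $G\times C$, so $x$ is the largest of their peaks.
\qed\end{proof}

\paragraph{\bf Submatrix queries.}
We store the above structure twice: once for the rows, and once with rows and columns exchanged, keeping the same order on the entries. Given a query $R\times C$, partition $R$ into $O(1)$ nodes and $O(\ell)$ loose rows. List the loose rows, and apply Lemma~\ref{lem:node} to each node. This gives $O(\ell)$ rows of $R$, one of which contains the answer. Likewise, the second structure gives $O(\ell)$ columns of $C$, one of which contains the answer. We compare the $O(\ell^2)$ entries where these rows and columns cross.

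\begin{lemma}
\label{lem:build}
Both structures can be built in $O(W(\log n+\ell))$ time.
\end{lemma}
\begin{proof}
We first compute all breakpoints, children before parents. Once a node $H$ is done, the maximum of $H\times\{j\}$ can be found in $O(\log|H|)$ time: descend from owner to owner, with at most three binary searches, each among at most $|H|$ breakpoints.

To process $G$ we use the usual divide and conquer for monotone matrices (cf.~\cite{SMAWK}). A call receives an interval of columns and a run of consecutive children of $G$ that includes all their owners. If the interval is empty or the run is a single child, the call ends in $O(1)$ time. Otherwise it computes the maximum of the middle column in every child of the run, and so finds the owner $H$ of that column. It recurses on the columns to the left with the part of the run ending at $H$, and on the columns to the right with the part starting at $H$. At each of the $O(\log n)$ depths the runs overlap only at their ends, so a child lies in at most two runs of length greater than one. Hence $G$ takes $O(\log n\cdot\sum_H\log|H|)$ time, where $H$ ranges over its children. The total is $O(W\log n)$, which also pays for the predecessor structures.

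At this point we can find the maximum of any subrow $\{i\}\times J$ in $O(\log\log n+\ell)$ time. Indeed, by the last sentence of Lemma~\ref{lem:node}, the second structure lists the $O(\ell)$ candidate columns without using peaks. The same goes for subcolumns.

We now compute the peaks and their range maximum structures, again children before parents. To find the maximum of $H_h\times J_h$, apply Lemma~\ref{lem:node} to $(H_h,J_h)$ and take the best of the subrow maxima of $\{i\}\times J_h$ over the $O(1)$ listed rows $i$. This costs $O(\log\log n+\ell)$ per edge. The second structure is symmetric.
\qed\end{proof}

We summarize this section as follows.

\begin{theorem}
\label{thm:general}
Given an $n\times n$ Monge matrix and a hierarchy of weight $W$ and slack $\ell$, one can build in $O(W(\log n+\ell))$ time a structure of $O(W)$ words that answers a submatrix maximum query with $O(1)$ predecessor searches and $O(\ell^2)$ additional time.
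\end{theorem}

\section{Obtaining linear space}
\label{sec:linear}
It remains to find a hierarchy with $W=O(n)$ and $\ell^2=O(\log\log n)$. We get one by applying the next lemma in three rounds.

\begin{lemma}
\label{lem:round}
Let an interval $I$ of length $m$ be cut into blocks of length $b=\lceil\log^3 m\rceil$, the last one possibly shorter. In $O(m)$ time we can build a hierarchy on $I$ of weight $O(m)$, such that any subinterval of $I$ can be partitioned in $O(1)$ time into at most two nodes and at most two \emph{remainders}, each an interval inside one block.
\end{lemma}
\begin{proof}
Take a balanced binary tree whose leaves are the $k=\lceil m/b\rceil$ blocks, and let $I_v$ be the union of the blocks below a vertex $v$. Above the singletons we create three layers of nodes:
\begin{enumerate}
\item Every block. Its children are its singletons.
\item Every $I_v$. Its children are its blocks.
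\item Every prefix and every suffix of every $I_v$ that consists of whole blocks. Its children are the $O(\log k)$ maximal sets $I_u$ that it contains.
\end{enumerate}
The edges leaving the first layer weigh $m$ in total. Each block lies below $O(\log k)$ vertices, so $O(k\log k)$ edges leave the second layer, and the third layer has $O(k\log k)$ nodes. Thus $O(k\log^2k)$ edges leave these two layers, each of weight at most $\log m$. Their total weight is $O(k\log^3m)=O(m)$. The construction takes constant time per edge.

Given a subinterval, take as remainders its intersections with the at most two blocks that it meets but does not contain. What is left is empty, a single block, or a run of several blocks. In the last case, let $u$ and $u'$ be the children of the lowest common ancestor of the first and last block of the run. The run is a suffix of $I_u$ followed by a prefix of $I_{u'}$, and we look up these two nodes in arrays kept at $u$ and $u'$.
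\qed\end{proof}

\begin{theorem}
\label{thm:main}
Any $n\times n$ Monge matrix can be preprocessed in $O(n\log n)$ time into a structure of $O(n)$ words that answers submatrix maximum queries in $O(\log\log n)$ time.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:round} to $[1,n]$, then to each resulting block, and then to each block of the second round. The hierarchies so obtained share only their leaves, so their union still has depth three. Each round contributes weight $O(n)$. The blocks of the three rounds have lengths $O(\log^3n)$, $O((\log\log n)^3)$ and $O((\log\log\log n)^3)$.

To partition an interval, use the first round, pass its remainders to the second round, and pass their remainders to the third. We get at most $2+4+8$ nodes and at most $8$ final remainders, whose elements we declare loose. The slack is therefore $\ell=O((\log\log\log n)^3)$. Since $\ell^2=o(\log\log n)$, Theorem~\ref{thm:general} gives the claimed bounds.
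\qed\end{proof}

A query thus consists of $O(1)$ predecessor searches, on sets of $O(n)$ integers from a universe of size $O(n^2)$, and $o(\log\log n)$ other work. In~\cite{GMW} the other work is $O(1)$ if $O(n\log n)$ space is allowed. This too follows from Theorem~\ref{thm:general}: taking $b=1$ in the third round gives $\ell=1$ and $W=O(n(\log\log\log n)^3)$.

\section{Lower bound}
\label{sec:lower}
P\v{a}tra\c{s}cu and Thorup~\cite{PT} proved that, with $\Theta(\log n)$-bit words, deterministic predecessor search among $n$ integers from $[0,n^2)$ takes $\Omega(\log\log n)$ time if the space is $O(n\polylog n)$. Following~\cite{GMW}, we transfer this bound by encoding the set in a Monge matrix whose entries can be computed in constant time from $O(n)$ words. The first lemma, a standard trie argument, is not needed for the lower bound. It extends the reduction to all polynomial universes, as does the corresponding lemma of~\cite{GMW}.

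\begin{lemma}
\label{lem:universe}
Fix an integer $\gamma\ge2$. With $O(n)$ space, a predecessor query on $n$ integers from $[0,n^\gamma)$ reduces in $O(1)$ time to at most $\gamma$ predecessor queries on one set of at most $n$ integers from $[0,n^2)$.
\end{lemma}
\begin{proof}
It suffices to search among every $\gamma$-th element, and then to scan at most $\gamma$ elements of the sorted set. Write the sampled elements with $\gamma$ digits in base $n$ and form their trie, which has at most $n$ edges and at most $n$ inner vertices. Number the inner vertices from $0$, and give the edge leaving $v$ with digit $a$ the key $vn+a<n^2$.

To search for $x$, start at the root. At an inner vertex $v$, find the predecessor of $vn+a$ among the keys, where $a$ is the next digit of $x$. If it equals $vn+a$, follow that edge. If it is another edge leaving $v$, the answer is the largest leaf below that edge. Otherwise the answer is the leaf preceding the subtree of $v$, if there is one. These answers are precomputed. If we reach a leaf, it is $x$ itself.
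\qed\end{proof}

As in~\cite{GMW}, we now split the universe into $n$ buckets. Within a bucket we use the classical correspondence between nearest neighbors and upper envelopes of lines~\cite{ES}.

\begin{theorem}
\label{thm:lower}
For every set $S\subseteq[0,n^2)$ of at most $n$ integers there are an $n\times n$ Monge matrix $M$ and a table of $O(n)$ words with which any entry of $M$ is computed in $O(1)$ time, and any predecessor query on $S$ is answered in $O(1)$ time plus at most one maximum query on a subcolumn of $M$.
\end{theorem}
\begin{proof}
We may assume that $S$ is nonempty. Let $x_1<x_2<\cdots$ be its elements, and repeat the last one if necessary to reach $x_n$. The repeated rows are never queried. Number the columns from $0$ to $n-1$ and set
\[
M[i,j]=2x_i\,j-(x_i\bmod n)^2 .
\]
The left side of the Monge inequality exceeds the right side by $2(x_{i'}-x_i)(j'-j)\ge0$. The table holds the $x_i$ and, for $0\le q\le n$, the number $a_q$ of elements of $S$ smaller than $qn$. Let $x_0$ stand for ``no predecessor''.

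Consider a query $x=qn+j$ with $0\le j<n$. If $a_q=a_{q+1}$, the answer is $x_{a_q}$. Otherwise ask for the maximum of column $j$ in the rows $a_q<i\le a_{q+1}$, which correspond to the bucket $S\cap[qn,(q+1)n)$. In these rows
\[
M[i,j]=2qnj+j^2-(x_i-x)^2,
\]
so the returned row $i$ gives an element of the bucket nearest to $x$. Any element of $S$ other than $x_i$ in the closed interval between $x$ and $x_i$ would be in the bucket and nearer still. Hence the answer is $x_i$ if $x_i\le x$, and $x_{i-1}$ otherwise.
\qed\end{proof}

Together with~\cite{PT}, this shows that with $\Theta(\log n)$-bit words and $O(n\polylog n)$ space, even subcolumn maximum queries in Monge matrices need $\Omega(\log\log n)$ time.\footnote{The bound also holds if a query returns only the maximum value. Use the Monge matrix $nM[i,j]+(i-1)$, whose entries reveal their row modulo $n$.}

\section{Data structure for partial Monge matrices}
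\label{sec:partial}
Now row $i$ is defined only on a given interval $[s_i,t_i]$ of columns, and the Monge inequality is required only when its four entries are defined. As in~\cite{GMW}, the sequence $s$ is first non-increasing and then non-decreasing, and $t$ is first non-decreasing and then non-increasing.\footnote{The proof in~\cite{GMW} rests on this property. It follows from the contiguity of rows and columns when the defined entries are connected, which is assumed explicitly in~\cite{GMW14}. Contiguity alone would allow an arbitrary permutation pattern, a case that neither their proof nor ours covers.} We delete empty rows and columns in advance, since nothing requires the matrix to be square. A query asks for the largest defined entry of $R\times C$.

Say that a row \emph{meets} a set of columns if it is defined in one of them, and vice versa. We need only the following symmetric property of the shape.

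\begin{proposition}
\label{prop:shape}
The rows meeting an interval of columns form an interval, and so do the columns meeting an interval of rows. After $O(n\log n)$-time preprocessing into $O(n)$ words, these intervals can be found in $O(1)$ time.
\end{proposition}
\begin{proof}
The rows meeting $[c,d]$ are the intersection of the intervals $\{i:s_i\le d\}$ and $\{i:t_i\ge c\}$. If column $j$ lies between two columns meeting an interval $R$, then the intervals $\{i:s_i\le j\}$, $\{i:t_i\ge j\}$ and $R$ intersect pairwise. They therefore have a common point, so $j$ meets $R$. We compute the first and last defined row of each column by binary search. Each required interval is then given by one range minimum and one range maximum query on the arrays of endpoints.
\qed\end{proof}

We use the hierarchy of Theorem~\ref{thm:main}. The \emph{core} $K(G)$ of a node $G$ is the interval of columns defined in all rows of $G$. It is the intersection of the cores of the children, and $G\times K(G)$ is a full Monge matrix. If the core is nonempty, the defined entries of $G$ to its left and to its right form the \emph{left wing} and the \emph{right wing} of $G$.

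We define the breakpoints and peaks of $G$ as before, but only over the columns of $K(G)$. Since a child's core contains its parent's, Lemma~\ref{lem:node} holds with the same proof whenever $C\subseteq K(G)$. In addition, $G$ stores up to three \emph{extra entries}: the maximum of all its defined entries, and the maximum of each nonempty wing. The second structure is symmetric.

\begin{lemma}
\label{lem:partialbuild}
Both structures take $O(n)$ words and can be built in $O(n\log n)$ time.
\end{lemma}
\begin{proof}
Only $O(1)$ words are added per node. The proof of Lemma~\ref{lem:build} applies unchanged. It queries a node only within its core, and for a fully defined subrow $\{i\}\times J$, every node in the partition of $J$ has $i$ in its core. That proof also shows how to find the maximum of $H\times C$, for any node $H$ and interval $C\subseteq K(H)$, in $O(\log\log n)$ time.

We compute the extra entries children before parents. A leaf has empty wings, and its maximum is a subrow maximum. The maximum of an inner node $G$ is the best of the maxima of its children. If $K(G)\neq\emptyset$, the right wing of $G$ is the union, over its children $H$, of the right wing of $H$ and the part of $H\times K(H)$ to the right of $K(G)$. Its maximum therefore costs $O(\log\log n)$ per child. The left wing is symmetric.
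\qed\end{proof}

\begin{theorem}
\label{thm:partial}
Any $n\times n$ partial Monge matrix can be preprocessed in $O(n\log n)$ time into a structure of $O(n)$ words that answers submatrix maximum queries in $O(\log\log n)$ time.
\end{theorem}
\begin{proof}
Let the query be $R\times C$ with $C=[c,d]$. Shrink $R$ to the rows that meet $C$. If there are none, the query contains no defined entry. Otherwise let $x$ be the answer. Cut $R$ wherever column $c$ or column $d$ starts or stops being defined. This gives at most five intervals, and we partition each into nodes and loose rows. In every resulting node, each of the columns $c$ and $d$ is defined either in all rows or in none.

List the loose rows. For each node $G$, list the rows of its extra entries, and apply Lemma~\ref{lem:node} to $C\cap K(G)$ if this interval is nonempty. We claim that the row of $x$ is listed. This is clear if it is loose, so let it belong to a node $G$.
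\begin{enumerate}
\item If the column of $x$ is in $K(G)$, then $x$ is the maximum of $G\times(C\cap K(G))$.
\item If $c,d\notin K(G)$, then each row of $G$ meets $C$ but is undefined at both ends of $C$. So all defined entries of $G$ lie in the query, and $x$ is their maximum.
\item Otherwise exactly one of $c,d$ is in $K(G)$, since having both puts us in the first case. By symmetry let it be $c$. Then $x$ lies in the right wing. Each row of $G$ is defined at $c$ and not at $d$, so it ends before $d$. Hence the whole right wing lies in the query, and $x$ is its maximum.
\end{enumerate}
We have listed $O(\ell)$ rows of $R$, including that of $x$. The second structure likewise lists $O(\ell)$ columns of $C$, including that of $x$. We compare the defined entries at their crossings, for a total of $O(\log\log n+\ell^2)=O(\log\log n)$ time.
\qed\end{proof}

\end{document}
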